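\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\pa}{\mathbin{\|}}
\DeclareMathOperator{\spn}{span}

\title{Identifiability of series-parallel RLC networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Networks of resistors, inductors, and capacitors serve as models in electrical engineering, mechanics, and electrochemistry. Such a network is (locally) identifiable if its element values can be recovered, up to finitely many choices, from the voltage and current at its two terminals. For series-parallel networks with only two kinds of elements, identifiability is known to be decided by a parameter count. Bortner and Sullivant left open the problem of finding complete rules when all three kinds are present. Here we solve this problem. More generally, we give a combinatorial formula, computable in linear time, for the dimension of the set of impedances of any series-parallel network. We also show that, in contrast with the case of two kinds, no classification into finitely many types can decide which joins are identifiable. The proofs compare tangent spaces at parameter values where poles of different subnetworks collide.
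\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Many physical systems are studied by driving them at one pair of terminals and recording the response. Batteries, viscoelastic tissues, and vehicle suspensions are examples, and in each case the response is commonly modeled by a network of ideal elements \citep{alavi,MMS,smith}. The element values, such as a resistance or a stiffness, often cannot be measured one at a time. Before fitting the model, one therefore needs to know whether it is {\em structurally identifiable}, that is, whether perfect data would determine these values \citep{bellman}. This work is about reading the answer from the way the network is put together.

We consider networks built from resistors ($R$), inductors ($L$), and capacitors ($C$) by joining in series (written $+$) and in parallel (written $\|$). When only two kinds of elements occur, the theory is complete. \citet{MMS} proved that a spring-dashpot network is locally identifiable exactly when its input-output equation has as many free coefficients as the network has elements. They also sorted the identifiable networks into four types, and gave multiplication tables that predict the outcome of every join. \citet{BS} extended these results to any two of the three kinds. For three kinds, they found 22 types of equations, showed that these types do not decide identifiability, and stated the determination of complete rules as an open problem.

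The same question arises in network synthesis. There, following \citet{kalman}, a network without redundant parameters is called {\em generic}. \citet{HMS} characterized genericity by the rank of a Jacobian matrix, which can be evaluated for any given network. They also proved two structural necessary conditions: all subnetworks must be generic, and the number of resistors can exceed the degree of the impedance by at most one. To our knowledge, the remaining results concern particular families, or networks with at most three inductors and capacitors in total \citep{HMS,MS,hughes}.

An example shows what is new with three kinds. The network
\begin{equation} \label{eq:intro}
R \pa C \pa \Big( (R\pa C) + \big(R \pa C \pa (L+C)\big) \Big)
\end{equation}
has eight elements, its input-output equation has eight free coefficients, and every smaller network used in its construction is identifiable. Nevertheless, its impedances form a set of dimension only seven (Example~\ref{ex:norton}). A complete set of rules must find all such hidden redundancies, at any depth, and show that there are no others.

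We now summarize our results. To each subnetwork we attach a {\em claim}, which asks for a certain number of kinds from a certain subset of $\{C,R,L\}$. Claims are computed by three explicit rules (Definition~\ref{def:claim}). We prove that a network is identifiable if and only if, at every join, the claims of the parts can be met without giving any kind to two of them. The same rules give the dimension of the set of impedances, whether or not the network is identifiable (Theorem~\ref{thm:main}). One of the rules involves an unbounded integer, and we show that this is unavoidable: finite multiplication tables do not exist for any notion of type (Corollary~\ref{cor:types}).

The paper is organized as follows. Section~\ref{sec:background} contains definitions and prior results. In Section~\ref{sec:iden}, we state the classification, give examples, and reduce the proof to a question about adding elements in parallel to a series network. Section~\ref{sec:adding} answers that question. Section~\ref{sec:discussion} lists directions for future work, and Appendix~\ref{sec:appendix} proves a result on poles that is used in Section~\ref{sec:adding}.

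\section{Background} \label{sec:background}

\subsection{Series-parallel networks}

An {\em element} is a capacitor, a resistor, or an inductor, and its {\em kind} is $-1$, $0$, or $1$, respectively. We use the letters $C$, $R$, and $L$ both for elements and for their kinds. An element $e$ of kind $k$ has a parameter $x_e$ and has {\em impedance} $x_e s^k$, where $s$ is the Laplace variable.

\begin{definition} \label{def:network}
A {\em network} $N$ is an element, or a {\em series join} $N_1+N_2$, or a {\em parallel join} $N_1 \pa N_2$, where $N_1$ and $N_2$ are networks with no element in common. Its {\em impedance} $Z_N$ and its {\em admittance} $Y_N=1/Z_N$ are the rational functions of $s$ determined by
\[
Z_{N_1+N_2} ~=~ Z_{N_1}+Z_{N_2} \qquad \text{and} \qquad Y_{N_1 \pa N_2} ~=~ Y_{N_1}+Y_{N_2}~.
\]
\end{definition}

In formulas such as~\eqref{eq:intro}, each letter stands for a different element. We write $Z_i$ for $Z_{N_i}$, and we abbreviate other quantities attached to $N_i$ in the same way.

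A network that is not an element is a {\em series network} or a {\em parallel network}, according to its last join. A series network can be written, uniquely up to order, as $N_1+\dots+N_r$, where $r \geq 2$ and each $N_i$ is an element or a parallel network. The $N_i$ are its {\em components}. Components of parallel networks are defined analogously. A component is {\em composite} if it is not an element. The {\em nodes} of a network are the network itself and, recursively, the nodes of its components.

\begin{definition} \label{def:reduced}
A network is:
\begin{enumerate}
\item {\em reduced} if no node has two components that are elements of the same kind,
\item a {\em bundle} if it is an element, or if it is reduced and all its components are elements,
\item {\em lossy} if it contains a resistor, and {\em lossless} otherwise.
\end{enumerate}
\end{definition}

Two elements of the same kind in series or in parallel can be merged into one without changing the set of impedances, so it is enough to study reduced networks. In a reduced network, every node other than an element contains at least two kinds.

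\begin{remark} \label{rmk:dictionary}
Our results apply equally to the models in Table~\ref{table:dictionary}. The mechanical column is the force-current analogy \citep{smith}. For the electrochemical column, recall that a Warburg element has impedance proportional to $s^{-1/2}$; replace $s$ by $s^2$ and multiply all impedances by $s$.
\end{remark}

\begin{table}[ht]
\centering
\begin{tabular}{rlll}
\hline
{\bf Kind} & {\bf Electrical} & {\bf Mechanical} & {\bf Electrochemical} \\ \hline
$-1$ & Capacitor & Inerter & Capacitor \\
$0$ & Resistor & Damper & Warburg element \\
$1$ & Inductor & Spring & Resistor \\ \hline
\end{tabular}
\caption{The three kinds of elements in three settings.}
\label{table:dictionary}
\end{table}

\subsection{Identifiability and tangent spaces}

Write $Z_N=f/g$ with $f$ and $g$ coprime and $g$ monic. The {\em input-output equation} (or constitutive equation) of $N$ is $g(d/dt)V=f(d/dt)I$, where $V$ and $I$ are the voltage and current at the terminals. Knowing its coefficients is the same as knowing $Z_N$.

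\begin{definition} \label{def:iden}
A network $N$ is {\em identifiable} if the map $x=(x_e) \mapsto Z_N$ is generically finite-to-one. The {\em tangent space} of $N$ at $x$ is
\[
T(N) ~:=~ \spn_{\CC} \{ \partial Z_N/\partial x_e \mid e \text{ is an element of } N \} ~\subseteq~ \CC(s)~,
\]
and the {\em dimension} of $N$, denoted by $\dim N$, is the dimension of $T(N)$ for generic $x$.
\end{definition}

Thus, ``identifiable'' always means generically locally identifiable. The number $\dim N$ is the generic rank of the Jacobian matrix, so it is the dimension of the set of impedances of $N$. It equals the number of elements exactly when $N$ is identifiable. The generic rank is the same for positive parameters as for complex ones, and we work with the latter. {\em Unless stated otherwise, all assertions are made for generic values of the parameters.}

We will use four symmetries.
\begin{enumerate}
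\item {\em Duality.} The network $N^*$ is obtained by exchanging $+$ with $\|$ and $L$ with $C$. After inverting all parameters, $Z_{N^*}=Y_N$. Hence $T(N^*)=Y_N^2\,T(N)$ and $\dim N^*=\dim N$.
\item {\em Inversion.} Exchanging only $L$ with $C$ replaces $Z(s)$ by $Z(1/s)$.
\item {\em Amplitude scaling.} Multiplying all parameters by $t$ multiplies $Z$ by $t$ and does not change $T(N)$. In particular, $Z \in T(N)$.
\item {\em Frequency scaling.} Multiplying the parameters of kind $k$ by $\lambda^k$, for all $k$, replaces $s$ by $\lambda s$ in $Z$ and in $T(N)$.
\end{enumerate}
The two scalings can be applied to each component separately. Also, as in Terracini's lemma for joins of varieties,
\begin{equation} \label{eq:terracini}
T(N_1+\dots+N_r) ~=~ T(N_1)+\dots+T(N_r)~.
\end{equation}

\subsection{Poles and zeros}

The {\em poles} and {\em zeros} of $N$ are those of $Z_N$ in $\CC \setminus \{0\}$. We denote their numbers by $n(N)$ and $n^*(N)$, respectively.

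\begin{lemma} \label{lem:poles} ~
\begin{enumerate}
\item The poles of a parallel network with at least two kinds of elements are the roots of one nonconstant irreducible polynomial over the field $\CC(x)$.
\item The set of poles of a series network is the disjoint union of those of its components.
\item All poles and zeros of a network are simple.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), view the elements as the edges of a graph, and let $w_e$ be the impedance of $e$. Kirchhoff's formula \citep{seshu} states that $Z=F/G$. Here $G$ is the sum of $\prod_{e \notin \tau} w_e$ over all spanning trees $\tau$, and $F$ is the same sum over the spanning forests with two trees that separate the terminals.

In a parallel network, any two edges lie on a common cycle, so there are two spanning trees that differ by exchanging them. Now $G$ is homogeneous and has degree one in each $w_e$. A nontrivial factorization would therefore split the edges into two nonempty sets, each meeting all spanning trees in a constant number of edges. This is impossible, so $G$ is irreducible. Substituting $x_es^k$ for $w_e$ is an automorphism of the polynomial ring over $\CC[s^{\pm 1}]$, so $G$ stays irreducible. Exchanging two edges of different kinds shows that it involves at least two powers of $s$. Finally, $F$ is a product of one factor for each component, and each factor omits some variable, so $G$ does not divide $F$. Now (1) follows from Gauss's lemma.

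Part (2) follows by frequency scaling of the components. Part (3) follows from (1), (2), and duality, because a network with only one kind has no poles or zeros.
\end{proof}

The {\em exponents} of $N$ are the numbers $a,b \in \{-1,0,1\}$ such that $Z_N$ has exact order $s^a$ as $s \to 0$ and exact order $s^b$ as $s \to \infty$. An element of kind $k$ has $a=b=k$. Leading coefficients are positive for positive parameters, so they do not cancel in a join. Together with Lemma~\ref{lem:poles}, this gives the following recursions:
\begin{equation} \label{eq:recursion}
\begin{array}{llll}
N=N_1+\dots+N_r: & a=\min_i a_i~, & b=\max_i b_i~, & n=\sum_i n_i~, \\[3pt]
N=N_1\pa \cdots \pa N_r: & a=\max_i a_i~, & b=\min_i b_i~, & n^*=\sum_i n^*_i~.
\end{array}
\end{equation}
In all cases, $n^*-n=b-a$.

Let $\calA(N)$ be the space of rational functions that are $O(s^a)$ at $0$, are $O(s^b)$ at $\infty$, have at most double poles at the poles of $N$, and are regular elsewhere. Then $T(N) \subseteq \calA(N)$ and $\calA(N^*)=Y_N^2\,\calA(N)$. The dimension of $\calA(N)$ is
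\[
D(N) ~:=~ 2n+b-a+1 ~=~ n+n^*+1~.
\]
This is the number of free coefficients of the input-output equation, if on each side we count all terms from the lowest order to the highest.

\subsection{Prior results}

We need one fact about networks with two kinds. It is a version of the reactance theorem of \citet{foster} and of the parameter count of \citet{BS}. We include a proof in our notation.

\begin{lemma}[Lossless networks] \label{lem:lossless}
If $N$ is lossless, then $Z_N$ is an odd function, and $T(N)$ consists of all odd functions in $\calA(N)$. If $N$ is lossy, then $Z_N$ is not odd.
\end{lemma}

\begin{proof}
Sums and reciprocals of odd functions are odd, so for lossless $N$ both $Z_N$ and its partial derivatives are odd. The description of $T(N)$ is clear for elements, and it is preserved by duality. So, by induction, consider a series network $N$ and an odd $h \in \calA(N)$. The sum of the principal parts of $h$ at the poles of a component $N_i$ is odd and vanishes at $0$ and $\infty$, so it lies in $T(N_i)$. What remains of $h$ is a combination of $s$ and $s^{-1}$. The term $s$ can occur only if $b=1$; then some $b_i$ equals $1$, and $s \in T(N_i)$. The term $s^{-1}$ is similar. Hence $h \in T(N)$, by~\eqref{eq:terracini}.

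For the last statement, take positive parameters. By induction, the real part of $Z_N$ on the imaginary axis is nonnegative, and for lossy $N$ it is positive at all but finitely many points. A real odd function has real part zero there.
\end{proof}

\section{Identifiability} \label{sec:iden}

\subsection{Claims and allocations}

The components of a series network have different poles. So, a change in one of them can be compensated by the others only if this change is a combination of $s^{-1}$, $1$, and $s$. In other words, the components compete for the three kinds. The next definition records how much each component asks for.

Define the {\em window} $K(N)$ to be the set of kinds $\{k \mid b \leq k \leq a\}$ if $N$ is a series network, and $\{k \mid a \leq k \leq b\}$ if $N$ is a parallel network. The window may be empty.

\begin{definition} \label{def:claim}
To each reduced network $N$ we assign, recursively, an integer $\delta(N)$ and a {\em claim} $(J,m)$, where $J$ is a set of kinds and $0 \leq m \leq |J|$. An element of kind $k$ has $\delta=1$ and claim $(\{k\},1)$.

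Let $N$ have components $N_1,\dots,N_r$, with claims $(J_i,m_i)$. An {\em allocation} is a choice of pairwise disjoint sets $I_i \subseteq J_i$ with $|I_i| \leq m_i$. It is {\em complete} if $|I_i|=m_i$ for all $i$. Let $\mu(N)$ be the largest size $\sum_i |I_i|$ of an allocation. We say that $N$ {\em saturates} a set $B$ of kinds if $B \subseteq \bigcup_i I_i$ for every allocation of size $\mu(N)$. Put
\[
\delta(N) ~:=~ \mu(N)+\sum_{i=1}^r \big(\delta(N_i)-m_i\big) \qquad \text{and} \qquad \sigma(N) ~:=~ D(N)-\delta(N)~.
\]
With $K=K(N)$, the claim of $N$ is given by the first of the following rules that applies.
\begin{itemize}
\item {\sc Rule 1:} If $N$ is lossless, its claim is $\big(K \setminus \{R\},\ |K \setminus \{R\}|\big)$.
\item {\sc Rule 2:} Suppose that $\sigma(N) \geq |K|-1$ and that $N$ has exactly two components: a bundle with set of kinds $B$, and a composite component that saturates $B$. Then its claim is $(B,1)$.
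\item {\sc Rule 3:} Otherwise, its claim is $\big(K,\ \max\{|K|-\sigma(N),0\}\big)$.
\end{itemize}
\end{definition}

A composite bundle saturates exactly the subsets of its own set of kinds, so the set $B$ in Rule~2 is unambiguous. The definition is self-dual: passing to $N^*$ preserves $\delta$ and replaces each claim $(J,m)$ by $(-J,m)$.

\subsection{Results}

\begin{theorem} \label{thm:main}
Every reduced network $N$ satisfies $\dim N=\delta(N)$. In particular, a network is identifiable if and only if it is reduced and each of its nodes, other than the elements, has a complete allocation. The dimension of a network can be computed with a number of arithmetic operations that is linear in the number of elements.
\end{theorem}

The proof is in Section~\ref{sec:proof-main}. We first give examples and a corollary.

\begin{example}[Rule 3] \label{ex:rule3}
Let $M=(R\pa C)+(R \pa L)$ and $M'=(R \pa C)+(R \pa C)$. All four components have empty windows, so $\delta(M)=\delta(M')=4$. The network $M$ has exponents $(0,0)$ and $D=5$. Hence $\sigma=1$, its claim is $(\{R\},0)$, and $R \pa M$ is identifiable. The network $M'$ has exponents $(0,-1)$ and $D=4$, so its claim is $(\{C,R\},2)$. Thus $R \pa M'$ has no complete allocation and is {\em not} identifiable.
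\end{example}

\begin{example}[Rule 2] \label{ex:norton}
We return to the network~\eqref{eq:intro}. The node $L+C$ has claim $(\emptyset,0)$, so $H=R \pa C \pa (L+C)$ has $\delta=4$ and saturates $\{C,R\}$. The node $S=(R \pa C)+H$ has exponents $(0,-1)$, $D=8$, and $\delta=6$. Rule~3 would give it $m=0$, but Rule~2 applies, and its claim is $(\{C,R\},1)$. In $R \pa C \pa S$, three components therefore compete for two kinds. The dimension is $2+(0+0+5)=7$.
\end{example}

The next result explains why the multiplication tables of \citet{MMS} and \citet{BS} cannot be extended to three kinds, even with a finer notion of type.

\begin{corollary} \label{cor:types}
There is no function $\tau$ from the identifiable networks to a finite set such that $\tau(M)$ and $\tau(N)$ determine which of $M+N$ and $M \pa N$ are identifiable, together with the values of $\tau$ on those that are.
\end{corollary}

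\begin{proof}
Let $H=R+L+C+(R \pa C)$, which is identifiable and has three zeros. Let $M$ be any identifiable series network with exponents $(-1,1)$ that is not a bundle. Both $H$ and $M$ have empty windows, so $H \pa M$ is identifiable. By~\eqref{eq:recursion}, $D(H \pa M)=D(M)+6$, and so $\sigma(H\pa M)=\sigma(M)+1$. By Rule~3, the claim of $H \pa M$ is $(\{C,R,L\},\ \max\{2-\sigma(M),0\})$. Hence
\[
\widehat M ~:=~ R+L+C+(H \pa M)
\]
is identifiable if and only if $\sigma(M) \geq 2$. In that case, $\widehat M$ satisfies the same assumptions as $M$, and $\sigma(\widehat M)=\sigma(M)-2$.

For $j \geq 1$, let $P_j$ be the series join of $R+L+C$ with $j$ copies of $L \pa C$. It is identifiable, with exponents $(-1,1)$ and $\sigma(P_j)=2j$. So, starting from $P_j$, the operation $M \mapsto \widehat M$ can be applied exactly $j$ times before identifiability is lost. The values $\tau(P_j)$ would therefore all be distinct.
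\end{proof}

\subsection{Joining networks} \label{sec:proof-main}

We now give claims an algebraic meaning. Let $\Lambda=\spn\{s^{-1},1,s\}$. For a set $I$ of kinds, let $\Lambda_I=\spn\{s^k \mid k \in I\}$ and $\Lambda^*_I=\spn\{s^{-k} \mid k \in I\}$. These are spanned by the impedances and by the admittances, respectively, of the elements with kinds in $I$. Define
\[
W(N) ~:=~ T(N) \cap \Lambda \qquad \text{and} \qquad U(N) ~:=~ W(N^*) ~=~ \{ \varphi \in \Lambda \mid \varphi Z_N^2 \in T(N)\}~.
\]
Thus, an element added to $N$ in series is redundant exactly when its impedance lies in $W(N)$. An element added in parallel is redundant exactly when its admittance lies in $U(N)$.

\begin{definition} \label{def:realize}
The space $W(N)$ {\em realizes} a pair $(J,m)$ if it lies in $\Lambda_J$ and projects isomorphically onto $\Lambda_I$ for every $m$-element subset $I \subseteq J$. For $U(N)$, the definition is the same, with $\Lambda^*$ in place of $\Lambda$.
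\end{definition}

\begin{proposition}[Joining in series] \label{prop:join}
Let $N$ be a series network with components $N_1,\dots,N_r$, and assume that each $W(N_i)$ realizes a pair $(J_i,m_i)$. Define $\mu(N)$ and saturation from these pairs, as in Definition~\ref{def:claim}. Then
\[
\dim N ~=~ \mu(N)+\sum_{i=1}^r (\dim N_i-m_i)~.
\]
Moreover, $N$ saturates $B$ if and only if $\Lambda_B \subseteq W(N)$.
\end{proposition}

\begin{proof}
Suppose that $h_i \in T(N_i)$ and $\sum_i h_i \in \Lambda$. By Lemma~\ref{lem:poles}(2), no $h_i$ has a pole in $\CC \setminus \{0\}$, so $h_i \in W(N_i)$. Hence $W(N)=\sum_i W(N_i)$, and the spaces $T(N_i)$ satisfy the same linear relations as the spaces $W(N_i)$. By~\eqref{eq:terracini}, the formula will follow once we show that $\dim \sum_i W(N_i)=\mu(N)$.

Form the matrix whose columns are indexed by the kinds and whose $i$-th block of rows is a basis of $W(N_i)$. Expanding a nonzero minor along the blocks, we obtain an allocation whose size is the order of the minor. So, the rank is at most $\mu(N)$.

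Conversely, let $(I_i)$ be an allocation. In block $i$, choose $|I_i|$ rows whose minor in the columns $I_i$ is nonzero, and consider the minor formed by all chosen rows and the columns $\bigcup_i I_i$. Frequency scaling of $N_i$ multiplies column $k$ of block $i$ by $\lambda_i^k$. The expansion of the minor along the blocks has one term for each partition $(I_i')$ of these columns with $|I_i'|=|I_i|$, and the exponent of $\lambda_i$ in this term is $\sum_{k \in I_i'} k$. A subset of $\{-1,0,1\}$ is determined by its size and its sum, so no two terms cancel. The term of $(I_i)$ is nonzero, and thus the generic rank is at least $\sum_i |I_i|$.

Finally, $s^k \in W(N)$ if and only if a further block $\Lambda_{\{k\}}$ does not increase the rank. By what we just proved, this means that no allocation of size $\mu(N)$ avoids $k$.
\end{proof}

To continue the recursion, we need $U(N)$ for a series network $N$. There is one simple way for this space to be nonzero.

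\begin{definition} \label{def:norton}
A reduced series network is a {\em Norton network} if it has exactly two components $N_1$ and $N_2$, where $N_2$ is a bundle with set of kinds $B$, and $\Lambda_B^* \subseteq U(N_1)$.
\end{definition}

Here $N_1$ is composite, because the network is reduced. In a Norton network $Y_2 \in U(N)$, since $Y_2 \in \Lambda_B^*$ and
\begin{equation} \label{eq:norton}
Y_2\,(Z_1+Z_2)^2 ~=~ Y_2 Z_1^2+2Z_1+Z_2~.
\end{equation}
This identity is an infinitesimal form of the classical circuit transformations of \citet{zobel} and \citet{norton}. The following result says that, for lossy networks, these transformations are the only source of exceptions to the expected answer.

\begin{proposition}[Adding elements in parallel] \label{prop:adding}
Let $N$ be a reduced series network with window $K$. Put $d=|K|$ and $\sigma=D(N)-\dim N$.
\begin{enumerate}
\item If $N$ is lossless, then $U(N)=\Lambda^*_{K \setminus \{R\}}$.
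\item If $N$ is a lossy Norton network with bundle $N_2$, and $\sigma \geq d-1$, then $U(N)=\CC\, Y_2$.
\item In all other cases, $U(N)$ realizes $(K,\ \max\{d-\sigma,0\})$.
\end{enumerate}
\end{proposition}

We prove Proposition~\ref{prop:adding} in Section~\ref{sec:adding}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show, by induction on the number of elements, that every reduced network $N$ has the following properties: $\dim N=\delta(N)$; the space $W(N)$ realizes the claim of $N$ if $N$ is an element or a parallel network; and $U(N)$ realizes it if $N$ is an element or a series network. This is clear for elements, and by duality we may assume that $N$ is a series network.

Proposition~\ref{prop:join} gives $\dim N=\delta(N)$. Hence $\sigma(N)$ is the number $\sigma$ in Proposition~\ref{prop:adding}. By the dual of Proposition~\ref{prop:join}, a composite component $N_1$ saturates $B$ if and only if $\Lambda_B^* \subseteq U(N_1)$. So, Rules 1--3 apply in exactly the three cases of Proposition~\ref{prop:adding}. In case (2), the line $\CC\,Y_2$ realizes $(B,1)$, because $Y_2$ involves every kind in $B$. Thus $U(N)$ realizes the claim of $N$ in all cases.

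Next, the number of elements minus $\delta(N)$ is the sum of the nonnegative numbers $\sum_i m_i-\mu$, over all nodes other than elements. This sum is zero if and only if each such node has a complete allocation. A network that is not reduced is not identifiable, since merging two elements preserves the dimension.

For the running time, we process the nodes from the elements upward, merging elements where possible and using~\eqref{eq:recursion}. At each node, we run through the components and keep a list of the sets of kinds that are unions of allocations to the components seen so far. This list has at most eight entries, and at the end it determines $\mu$ and the saturated sets.
\end{proof}

\section{Adding elements in parallel} \label{sec:adding}

This section is devoted to the proof of Proposition~\ref{prop:adding}. Let $N=N_1+\dots+N_r$ be a reduced series network with impedance $Z$, and let $K$, $d$, and $\sigma$ be as in the proposition.

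\subsection{Setup} \label{sec:setup}

Comparing orders at $0$ and $\infty$, we see that a function $\varphi \in \Lambda$ satisfies $\varphi Z^2 \in \calA(N)$ if and only if $\varphi \in \Lambda_K^*$. Since $T(N)$ has codimension $\sigma$ in $\calA(N)$, we obtain
\begin{equation} \label{eq:expected}
U(N) ~\subseteq~ \Lambda_K^* \qquad \text{and} \qquad \dim U(N) ~\geq~ d-\sigma~.
\end{equation}
Our main task is to determine when the following holds:
\begin{equation} \label{eq:star}
U(N) \cap \Lambda^*_I ~=~ 0 \qquad \text{for all } I \subseteq K \text{ with } |I| \leq \sigma~. \tag{$*$}
\end{equation}

For any network $M$, let $\calP(M)$ be the span of the functions $1/(s-p)$ and $1/(s-p)^2$, where $p$ runs over the poles of $M$. Let $\pi(h)$ be the sum of the principal parts of a function $h$ at these poles. Define
\[
Q(M) ~:=~ \calP(M)/\pi(T(M))~.
\]
We write $[h]$ for the class of $\pi(h)$, and $e_p$ for the class of $1/(s-p)$. For our series network, $Q:=Q(N)$ is the direct sum of the spaces $Q_i:=Q(N_i)$. We put $c_i=\dim Q_i$.

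The following result is proved in Appendix~\ref{sec:appendix}.

\begin{proposition}[Poles move freely] \label{prop:free}
The poles of a lossy parallel network are algebraically independent functions of its parameters.
\end{proposition}

\begin{corollary} \label{cor:span}
If $M$ is a lossy parallel network, then the classes $e_p$ span $Q(M)$. If $M$ is any network with $Q(M) \neq 0$, then some $e_p$ is nonzero.
\end{corollary}

\begin{proof}
Let $\rho_p \neq 0$ be the residue of $Z_M$ at $p$. The coefficient of $1/(s-p)^2$ in $\partial Z_M/\partial x_e$ is $\rho_p\, \partial p/\partial x_e$. So, by Proposition~\ref{prop:free}, elements of $T(M)$ have arbitrary second-order terms, and the first statement follows. If $M$ is lossless, then $\pi(T(M))$ consists of odd functions, so every $e_p$ is nonzero. For series networks, take direct sums.
\end{proof}

\subsection{Networks with lossy components} \label{sec:lossy}

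In this subsection we assume the following:
\begin{center}
{\em $N$ has at least two composite components, and all its composite components are lossy.}
\end{center}
If $\varphi \in U(N)$, then $\varphi$ lies in the kernel of the linear map $\Omega: \Lambda_K^* \to Q$ given by
\[
\Omega(\varphi) ~:=~ [\varphi Z^2] ~=~ \sum_{i=1}^r A_i(\varphi)+2\,\Gamma(\varphi)~,
\]
where $A_i(\varphi):=[\varphi Z_i^2] \in Q_i$ and
\begin{equation} \label{eq:gamma}
\Gamma(\varphi) ~:=~ \sum_{i<j}\, [\varphi Z_iZ_j] ~=~ \sum_{p} \varphi(p)\,\rho_p\, Z^{(p)}(p)\, e_p~.
\end{equation}
Here $p$ runs over the poles of $N$, the number $\rho_p$ is the residue of $Z$ at $p$, and $Z^{(p)}$ is the sum of the impedances of the components that do not have the pole $p$.

We will bound the ranks of these maps by letting poles of different components meet. To do so, we label the poles of each $N_i$ by passing to an irreducible finite cover of a dense open subset of its parameter space. Let $X_i$ be a dense open subset of this cover on which the poles are distinct and nonzero, and on which $Z_i$, $T(N_i)$, and $Q_i$ vary regularly. We may shrink $X_i$, so any generic property of the single component $N_i$ can be assumed to hold on all of $X_i$.

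Fix $2\nu$ distinct labeled poles $p_1,q_1,\dots,p_\nu,q_\nu$ such that, for each $j$, the poles $p_j$ and $q_j$ belong to different components. A {\em collision point} is a point of $X_1 \times \dots \times X_r$ at which $p_j=q_j$ for all $j$, and no other poles coincide.

\begin{lemma}[Collisions] \label{lem:collision} ~
\begin{enumerate}
\item Collision points exist, with generic values of $(p_1,\dots,p_\nu)$.
\item Let $\Phi \subseteq \Lambda_K^*$ be a subspace that varies regularly on $X_1$, and let $E=\bigoplus_i E_i$, where $E_i \subseteq Q_i$ varies regularly on $X_i$. Suppose that, at some collision point, the evaluations at $p_1,\dots,p_\nu$ are linearly independent on $\Phi$, and the vectors $e_{p_j}-e_{q_j}$ are linearly independent in $Q/E$. Then, for generic parameters, the maps $\Phi \to Q/E$ induced by $\Gamma$ and by $\Omega$ have rank at least $\nu$.
\end{enumerate}
\end{lemma}

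\begin{proof}
By Proposition~\ref{prop:free}, the tuples of poles attained on $X_i$ contain a dense open subset $O_i$ of $\CC^{n_i}$. The linear subspace of $\prod_i \CC^{n_i}$ defined by the equations $p_j=q_j$ projects onto every factor. So, its generic point lies in $\prod_i O_i$. This proves (1).

For (2), put $\varepsilon_j=p_j-q_j$. By~\eqref{eq:gamma}, we have
\[
\Gamma(\varphi) ~=~ \sum_{j=1}^{\nu} \frac{\rho_{p_j}\rho_{q_j}}{\varepsilon_j}\, \varphi(p_j)\,(e_{p_j}-e_{q_j}) ~+~ \Gamma_0(\varphi)~,
\]
where $\Gamma_0$ is regular at the collision point. The $\nu$ displayed summands have rank one. Hence each $\nu \times \nu$ minor of the induced map has degree at most one in each $1/\varepsilon_j$, and its product with $\varepsilon_1 \cdots \varepsilon_\nu$ is regular at the collision point. The value of this product is the corresponding minor of the map $\varphi \mapsto \sum_j \rho_{p_j}\rho_{q_j}\varphi(p_j)(e_{p_j}-e_{q_j})$, which has rank $\nu$ by hypothesis. So, some minor is not identically zero. The maps $A_i$ are regular, and thus the same argument applies to $\Omega$.
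\end{proof}

We treat windows of size one and larger windows separately.

\begin{lemma} \label{lem:d1}
If $d=1$, then~\eqref{eq:star} holds.
\end{lemma}

\begin{proof}
Here $a=b=k$ for some kind $k$. Assume that $\sigma \geq 1$, and suppose for contradiction that $s^{-k}Z^2 \in T(N)$. If some $e_p$ is nonzero, then pairing $p$ with a pole of another component gives $\Omega(s^{-k}) \neq 0$, by Lemma~\ref{lem:collision}. So, $Q=0$, by Corollary~\ref{cor:span}.

The kernel of $\pi$ on $\calA(N)$ is spanned by $s^k$. As $Q=0$ and $\sigma \geq 1$, it follows that $s^k \notin T(N)$. Any component that is an element would have kind $k$, so all components are composite. For each pole $p$ of $N_i$, there is a unique scalar $\kappa_p$ such that
\[
s^k\Big(\kappa_p+\frac{p}{s-p}\Big) ~\in~ T(N_i)~.
\]
It depends only on the parameters of $N_i$, and it is unchanged by frequency scaling. For scalars $\gamma$ and $\beta_p$, we then have
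\begin{equation} \label{eq:kappa}
s^k\Big(\gamma+\sum_p \frac{\beta_p\, p}{s-p}\Big) \in T(N) \quad \Longleftrightarrow \quad \gamma=\sum_p \kappa_p \beta_p~.
\end{equation}

Write $F_i=s^{-k}Z_i=F_i(\infty)+\sum_p \beta_p\,p/(s-p)$, with all $\beta_p \neq 0$. Amplitude scaling of the components does not change $T(N)$, so $s^{-k}(\sum_i t_iZ_i)^2 \in T(N)$ for generic $t_i$. Hence $s^kF_iF_j \in T(N)$ for $i \neq j$. We apply~\eqref{eq:kappa} to this product, after replacing $F_j(s)$ by $F_j(s/\lambda)$. This gives an identity in $\lambda$:
\[
F_i(\infty)F_j(\infty) ~=~ \sum_{p} \kappa_p\beta_p F_j(p/\lambda)+\sum_{q} \kappa_q\beta_q F_i(\lambda q)~,
\]
where $p$ and $q$ run over the poles of $N_i$ and $N_j$, respectively. The ratios $p/q$ are distinct, by Proposition~\ref{prop:free}. So, the only terms that are singular at $\lambda=p/q$ add up to $\beta_p\beta_q(\kappa_p\lambda q-\kappa_q p)/(p-\lambda q)$. We conclude that $\kappa_p=\kappa_q$. Thus all the $\kappa_p$ have a common value $\kappa$. It is a function of the parameters of $N_1$ alone, and also of those of $N_2$ alone, so it is a constant.

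Now apply~\eqref{eq:kappa} to $Z \in T(N)$. With $F=s^{-k}Z$, we have $\sum_p \beta_p=F(\infty)-F(0)$, and therefore
\[
(1-\kappa)F(\infty)+\kappa F(0) ~=~ 0~.
\]
Differentiating in the parameters shows that every function in $s^{-k}T(N)$ satisfies this linear relation. In particular, $F^2$ does. Since $F(0)$ and $F(\infty)$ are nonzero, the relations for $F$ and $F^2$ force $F(0)=F(\infty)$. But then the relation for $F$ reads $F(0)=0$, a contradiction.
\end{proof}

Now let $d \geq 2$. By~\eqref{eq:recursion}, every component satisfies $a_i \geq a>b \geq b_i$, and so it is composite. The spaces $\calA(N)$ and $\calA(N_i)$ contain no nonzero Laurent polynomial, so $\pi$ is injective on them. Consequently,
\begin{equation} \label{eq:codim}
\ker A_i=U(N_i) \cap \Lambda_K^*~, \qquad \sum_i c_i=\sigma+d-2~, \qquad c_i \geq d-2~.
\end{equation}
Also, $n_i=n_i^*+a_i-b_i \geq d-1$. If equality holds, then $N_i$ has no zeros and has exponents $(a,b)$. A reduced parallel network without zeros is a bundle, by the dual of Lemma~\ref{lem:poles}. As $N_i$ is lossy, we obtain:
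\begin{equation} \label{eq:bundle}
\text{either } n_i \geq d, \quad \text{or } N_i \text{ is the bundle with kinds } K, \text{ with } n_i=d-1 \text{ and } c_i=d-2.
\end{equation}

\begin{lemma} \label{lem:d2}
Let $d \geq 2$, and let $I \subseteq K$ satisfy $1 \leq |I| \leq \sigma$. Then $U(N) \cap \Lambda_I^*=0$, unless $I=K$ and $N$ is a Norton network.
\end{lemma}

\begin{proof}
Order the components so that $c_1 \geq c_2 \geq \cdots$. By Corollary~\ref{cor:span}, we can choose any number up to $c_i$ of poles of $N_i$ whose classes $e_p$ are linearly independent. We call such poles {\em independent}.

\smallskip
\noindent
{\bf Case 1:} $r \geq 3$ or $|I|<d$. Let $\nu=|I|$. We select poles $p_1,\dots,p_\nu$, independent within each component, and we pair each of them with an unused pole $q_j$ of a {\em later} component. By~\eqref{eq:codim} and~\eqref{eq:bundle}, this can be done as follows.
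\begin{itemize}
\item If $\nu=1$, then $c_1 \geq 1$. Select one pole of $N_1$, with partner in $N_2$.
\item If $\nu=2$ and $c_1 \geq 2$, select two poles of $N_1$. The other components have at least two poles in total, because $r \geq 3$ or $d=3$.
\item If $\nu=2$ and $c_1=1$, then $c_2=1$ and $n_2 \geq 2$. Also $r \geq 3$, since otherwise $d=3$ and $c_1+c_2 \geq 3$. Select one pole in each of $N_1$ and $N_2$, with partner in the next component.
\item If $\nu=3$, then $d=3$, $r \geq 3$, $\sum_i c_i \geq 4$, and all components have $c_i \geq 1$ and $n_i \geq 2$. If $c_1 \geq 2$, select two poles of $N_1$, with partners in $N_2$ and $N_3$, and one pole of $N_2$, with partner in $N_3$. If $c_1=1$, then $r \geq 4$; select one pole in each of $N_1$, $N_2$, and $N_3$, with partner in the next component.
\end{itemize}
At a collision point, the vectors $e_{p_j}-e_{q_j}$ are linearly independent, as we see by projecting to $Q_1$, $Q_2$, and $Q_3$ in turn. The evaluations at $\nu$ generic points are linearly independent on $\Lambda_I^*$. So, $\Omega$ is injective on $\Lambda_I^*$, by Lemma~\ref{lem:collision}.

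\smallskip
In the remaining cases, $r=2$ and $I=K$. Then $c_1+c_2 \geq 2d-2$. Hence $c_1 \geq d-1$, and so $n_1 \geq d$.

\smallskip
\noindent
{\bf Case 2:} $A_1 \neq 0$. Let $\Phi$ and $E$ be the kernel and image of $A_1$, and let $\nu=\dim \Phi$. Then $\nu \leq d-1 \leq n_2$. Amplitude scaling of $N_2$ turns $\Omega$ into $A_1+2t\,\Gamma+t^2A_2$. Dividing its restriction to $\Phi$ by $t$ and letting $t \to 0$, we see that it suffices to show that $\Gamma: \Phi \to Q/E$ is injective. We may assume $\nu \geq 1$. A nonzero function in $\Lambda_K^*$ has at most $d-1$ nonzero roots, so the evaluations at the poles of $N_1$ span the dual space of $\Phi$.

If $c_2 \geq d-1$, choose $\nu$ poles of $N_1$ whose evaluations are linearly independent on $\Phi$, and pair them with $\nu$ independent poles of $N_2$. Lemma~\ref{lem:collision} applies.

Otherwise $c_1 \geq d$, so the classes $e_p$ span a space $Q_1/E$ of dimension at least $\nu$. To apply Lemma~\ref{lem:collision}, with arbitrary partners in $N_2$, we need $\nu$ poles of $N_1$ for which both the evaluations on $\Phi$ and the classes in $Q_1/E$ are linearly independent. The spaces $\Phi$, $Q_1$, and $E$ are defined over the field of rational functions in the parameters of $N_1$. The poles of $N_1$ are conjugate over this field, by Lemma~\ref{lem:poles}(1). Hence none of the evaluations is zero, and none of the classes is zero. This settles $\nu=1$. For $\nu=2$, proportionality of evaluations and proportionality of classes define two partitions of the poles, each with at least two blocks. Take $p$ and $p'$ separated by the first partition. If the second does not separate them, take $p''$ in another block of the second. Then $(p,p'')$ or $(p',p'')$ is separated by both, as required.

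\smallskip
\noindent
{\bf Case 3:} $A_1=0$ and $c_1 \geq d$. If $n_2 \geq d$, pair $d$ independent poles of $N_1$ with poles of $N_2$, and apply Lemma~\ref{lem:collision}. If not, then $N_2$ is the bundle with kinds $K$, by~\eqref{eq:bundle}, and $\Lambda_K^* \subseteq U(N_1)$, by~\eqref{eq:codim}. So, $N$ is a Norton network.

\smallskip
\noindent
{\bf Case 4:} $A_1=0$ and $c_1=c_2=d-1$. By Case~2 with the components exchanged, we may assume that $A_2=0$ as well. Since $a=1$ or $b=-1$, one of the two components has exponents $(a,b)$; say it is $N_2$. We will degenerate $N_2$ to a bundle without changing the tangent space of its admittance.

Let $\calP'=\calP(N_2^*)$, and let $\pi'$ be the corresponding map of principal parts. Then $\calA(N_2^*)=\Lambda_K^* \oplus \calP'$. Accordingly, write $Y_2=\psi+Y'$, with $\psi \in \Lambda_K^*$ and $Y'=\sum_z \rho'_z/(s-z)$. As $A_2=0$, we have
\[
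T(N_2^*) ~=~ \Lambda_K^* \oplus T'~,
\]
where $T' \subseteq \calP'$ has codimension $D(N_2)-\dim N_2=c_2-d+2=1$. Let $V$ and $V'$ be the Zariski closures of the families of all $Y_2$ and all $Y'$. Then $V \subseteq \Lambda_K^* \times V'$, and both sides are irreducible of dimension $d+\dim T'$, so they are equal. Moreover, $V'$ is a cone. Hence a generic admittance of $N_2$ has the form $\psi+\varepsilon Y'$, with $\psi$, $\varepsilon$, and $Y' \in V'$ generic, and its tangent space $\Lambda_K^* \oplus T'$ does not depend on $\psi$ or $\varepsilon$.

Let $\varphi \in U(N)$. Since $A_1=A_2=0$, we have $\varphi Z_1Z_2 \in T(N_1)+T(N_2)$. Multiplying by $Y_2^2$, we find $\xi \in T(N_1)$ such that
\[
h_\varepsilon ~:=~ \varphi Z_1(\psi+\varepsilon Y')-\xi\,(\psi+\varepsilon Y')^2 ~\in~ \Lambda_K^* \oplus T'~.
\]
Equivalently, $h_\varepsilon-\pi'(h_\varepsilon) \in \Lambda_K^*$ and $\varepsilon^{-1}\pi'(h_\varepsilon) \in T'$. These are linear conditions on $(\varphi,\xi) \in \Lambda_K^* \times T(N_1)$, and they depend polynomially on $\varepsilon$. So, it suffices to show that they have only the zero solution when $\varepsilon=0$, where they read
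\begin{equation} \label{eq:limit}
\varphi \psi Z_1-\xi\psi^2 \in \Lambda_K^* \qquad \text{and} \qquad \pi'\big((\varphi Z_1-2\xi\psi)Y'\big) \in T'~.
\end{equation}

By the first condition, $\varphi Z_1/\psi-\xi$ is regular at the poles of $N_1$, and so $[\varphi Z_1/\psi]=0$ in $Q_1$. The map $\varphi \mapsto [\varphi Z_1/\psi]$ is the $Q_1$-part of $\Gamma$ for the series join of $N_1$ with the parallel bundle of admittance $\psi$. Pairing the $d-1$ poles of this bundle with independent poles of $N_1$, we see from Lemma~\ref{lem:collision} that the map has rank $d-1$. Its kernel contains $\psi$, because $Z_1 \in T(N_1)$. Thus $\varphi=\gamma\psi$ for a scalar $\gamma$. Then $\gamma Z_1-\xi \in T(N_1)$ has no poles, so $\xi=\gamma Z_1$.

The second condition in~\eqref{eq:limit} now becomes
\[
\gamma \sum_z \frac{\psi(z)\,Z_1(z)\,\rho'_z}{s-z} ~\in~ T'~.
\]
By Corollary~\ref{cor:span}, applied to $N_2^*$, there is a $z$ with $1/(s-z) \notin T'$. Use frequency scaling to move a pole of $N_1$ toward $z$. Ratios of distinct poles of $N_1$ are nonconstant, by Proposition~\ref{prop:free}, so only this one term becomes unbounded. Hence the sum is generically not in $T'$. Therefore $\gamma=0$, and $U(N)=0$.
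\end{proof}

\subsection{The remaining networks}

We now drop the assumption of Section~\ref{sec:lossy}.

\begin{lemma} \label{lem:mixed}
Suppose that $N$ is lossy and has a lossless composite component. Then either $U(N)=0$, or $N$ is a Norton network and $\dim U(N)=1$.
\end{lemma}

\begin{proof}
Write $N=N_0+N'$, where $N_0$ consists of all lossless composite components. Then $N'$ is lossy; let $Z'$ be its impedance. Let $\varphi \in U(N)$ be nonzero, and put $h=\varphi Z^2$. By~\eqref{eq:terracini} and Lemma~\ref{lem:lossless}, the function $h(s)+h(-s)$ is regular at each pole $p$ of $N_0$. Up to terms that are regular at $p$, this function equals
\[
\big(\varphi(s)+\varphi(-s)\big)\,Z_0(s)^2+2\big(\varphi(s)Z'(s)-\varphi(-s)Z'(-s)\big)\,Z_0(s)~.
\]
The double pole shows that the constant $\varphi(s)+\varphi(-s)$ is zero. The simple pole then gives $\varphi(p)\,(Z'(p)+Z'(-p))=0$. The second factor is generically nonzero, because $Z'$ is not odd. So, $\varphi=\alpha s+\beta/s$ vanishes at all poles of $N_0$.

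It follows that $\alpha\beta \neq 0$ and that $N_0$ has exactly two poles, so $N_0$ is a single component. By~\eqref{eq:expected}, we have $d=3$, and thus every component has exponents $(1,-1)$. Hence $N_0$ has no zeros. So, $N_0=L \pa C$, and $U(N)=\CC\,Y_0$.

By~\eqref{eq:norton}, we have $Y_0 (Z')^2 \in T(N_0)+T(N')$. The summand in $T(N_0)$ has no poles, so it is zero, and $Y_0 \in U(N')$. Since $Y_0$ is generic and independent of $N'$, we obtain $\Lambda^*_{\{C,L\}} \subseteq U(N')$. If $N'$ consisted of two or more components, then~\eqref{eq:codim} would give $D(N')-\dim N' \geq 1$, and Lemma~\ref{lem:d2} would give $s \notin U(N')$. So, $N'$ is a single component, and $N$ is a Norton network.
\end{proof}

\begin{lemma} \label{lem:element}
Suppose that $N=e+N_1$, where $e$ is an element and $N_1$ is a lossy parallel network. Then either~\eqref{eq:star} holds, or $N$ is a Norton network and $\dim U(N)=1$.
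\end{lemma}

\begin{proof}
Let $e$ have kind $k$. Then $a \leq k \leq b$, so $K \subseteq \{k\}$. If~\eqref{eq:star} fails, then $a=b=k$, $\sigma \geq 1$, and $U(N)=\CC\,s^{-k}$. We must show that $s^{-k} \in U(N_1)$. Suppose not.

Expanding $s^{-k}(x_es^k+Z_1)^2$ shows that $s^{-k}Z_1^2$ lies in $T(N)=T(N_1)+\CC\,s^k$. It does not lie in $T(N_1)$, so $T(N)=T(N_1) \oplus \CC\,s^{-k}Z_1^2$. Consider the lossy series network $M=(e \pa N_1)^*$, whose impedance is $x_e^{-1}s^{-k}+Y_1$. We have
\[
T(M) ~=~ Y_1^2\,T(N_1) \oplus \CC\,s^{-k} ~=~ Y_1^2\,T(N)~.
\]
Thus $\dim M=\dim N=\dim N_1+1$. In particular, $M$ is reduced. The space $T(M)$ contains $s^kY_1^2$, $Y_1$, and $s^{-k}$, so it contains $s^kZ_M^2$. That is, $s^k \in U(M)$.

So, the window of $M$ is nonempty. As one component of $M$ is an element of kind $-k$, the exponents of $M$ are $(-k,-k)$, and no other component is an element. Now $M$ has at least three components, so at least two are composite, and $M$ is not a Norton network. By Lemma~\ref{lem:mixed}, all its composite components are lossy. By Lemma~\ref{lem:d1}, we then have $\dim M=D(M)$.

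The exponents of $N$ give $a_1 \geq k \geq b_1$, and those of $M$ give $a_1 \leq k \leq b_1$. Hence $n_1^*=n_1$, and $D(M)=2n_1^*+1=2n_1+1=D(N)$. This yields $\sigma=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:adding}]
Part (1) follows from~\eqref{eq:expected} and Lemma~\ref{lem:lossless}, since $Z^2$ is even. Let $N$ be lossy. We first show that~\eqref{eq:star} holds, or else $N$ is a Norton network with $\dim U(N)=1$.

This is trivial if $d=0$, and it follows from Lemma~\ref{lem:mixed} if some composite component is lossless. So, assume that $d \geq 1$ and that all composite components are lossy. If there are at least two of them, use Lemmas~\ref{lem:d1} and~\ref{lem:d2}. In the exceptional case of Lemma~\ref{lem:d2}, the space $U(N)$ is nonzero and meets a hyperplane of $\Lambda_K^*$ trivially, so it is a line. Finally, $d \geq 1$ implies that at most one component is an element. So, if there is at most one composite component, then Lemma~\ref{lem:element} applies.

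Now suppose that~\eqref{eq:star} holds. Together with~\eqref{eq:expected}, it says that $U(N)$ realizes $(K,\ \max\{d-\sigma,0\})$. This is the conclusion of (3). Under the hypotheses of (2), it gives $\dim U(N) \leq 1$, and so $U(N)=\CC\,Y_2$. If instead $N$ is a Norton network with $\dim U(N)=1$, then $\sigma \geq d-1$, by~\eqref{eq:expected}. So, we are in case (2), and again $U(N)=\CC\,Y_2$.
\end{proof}

\section{Discussion} \label{sec:discussion}

We have determined which series-parallel networks with three kinds of elements are identifiable, and how many independent combinations of parameters can be recovered from those that are not. The three rules correspond to three sources of redundancy: the parity of lossless impedances, the transformations of Zobel and Norton, and a shortage of coefficients. Since the criterion is checked node by node, it also shows a modeler at which joins the redundancy arises.

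Our results concern local identifiability only. For two kinds of elements, \citet{MMS} also determined when the parameters are recovered uniquely, which suggests the following problem.

\begin{problem}
For an identifiable network with three kinds of elements, how many parameter vectors share a generic impedance? When is there only one?
\end{problem}

A second direction is to allow networks that are not series-parallel, such as bridges. These require subnetworks with three or more terminals, whose impedances are matrices. A third is to allow more than three kinds, for instance, inductors together with Warburg elements. Both Proposition~\ref{prop:join} and Lemma~\ref{lem:d2} use the fact that there are only three.

\begin{thebibliography}{99}

\bibitem[Alavi et~al.(2017)]{alavi}
Alavi, S.~M.~M., Mahdi, A., Payne, S.~J. \& Howey, D.~A. (2017), `Identifiability of generalized Randles circuit models', {\em IEEE Trans. Control Syst. Technol.} {\bf 25}(6), 2112--2120.

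\bibitem[Bellman and {\AA}str\"om(1970)]{bellman}
Bellman, R. \& {\AA}str\"om, K.~J. (1970), `On structural identifiability', {\em Math. Biosci.} {\bf 7}, 329--339.

\bibitem[Bortner and Sullivant(2022)]{BS}
Bortner, C. \& Sullivant, S. (2022), `Structural identifiability of series-parallel LCR systems', {\em J. Symbolic Comput.} {\bf 112}, 79--104. arXiv:2107.06271.

\bibitem[Foster(1924)]{foster}
Foster, R.~M. (1924), `A reactance theorem', {\em Bell Syst. Tech. J.} {\bf 3}, 259--267.

\bibitem[Hughes(2020)]{hughes}
Hughes, T.~H. (2020), `Minimal series-parallel network realizations of bicubic impedances', {\em IEEE Trans. Automat. Control} {\bf 65}(12). arXiv:1804.01493.

\bibitem[Hughes et~al.(2019)]{HMS}
Hughes, T.~H., Morelli, A. \& Smith, M.~C. (2019), `On a concept of genericity for RLC networks', {\em Systems Control Lett.} {\bf 134}, 104562.

\bibitem[Kalman(2010)]{kalman}
Kalman, R. (2010), Old and new directions of research in system theory, {\em in} `Perspectives in Mathematical System Theory, Control, and Signal Processing', Springer, pp.~3--13.

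\bibitem[Mahdi et~al.(2014)]{MMS}
Mahdi, A., Meshkat, N. \& Sullivant, S. (2014), `Structural identifiability of viscoelastic mechanical systems', {\em PLoS ONE} {\bf 9}(2), e86411. arXiv:1308.4950.

\bibitem[Morelli and Smith(2019)]{MS}
Morelli, A. \& Smith, M.~C. (2019), {\em Passive Network Synthesis: An Approach to Classification}, SIAM.

\bibitem[Norton(1928)]{norton}
Norton, E.~L. (1928), `Wave filter', U.S. Patent 1,681,554.

\bibitem[Seshu and Reed(1961)]{seshu}
Seshu, S. \& Reed, M.~B. (1961), {\em Linear Graphs and Electrical Networks}, Addison-Wesley.

\bibitem[Smith(2002)]{smith}
Smith, M.~C. (2002), `Synthesis of mechanical networks: the inerter', {\em IEEE Trans. Automat. Control} {\bf 47}(10), 1648--1662.

\bibitem[Zobel(1923)]{zobel}
Zobel, O.~J. (1923), `Theory and design of uniform and composite electric wave-filters', {\em Bell Syst. Tech. J.} {\bf 2}, 1--46.

\end{thebibliography}

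\appendix

\section{Proof of Proposition~\ref{prop:free}} \label{sec:appendix}

It is convenient to restate the proposition in a form that does not depend on the choice of terminals. The {\em roots} of a pair of networks $(M_1,M_2)$ are the zeros of $M_1+M_2$. They are also the poles of $M_1 \pa M_2$. Indeed, $Z_{M_1}+Z_{M_2}=Z_{M_1}Z_{M_2}(Y_{M_1}+Y_{M_2})$, and generically neither sum vanishes at a pole or zero of $M_1$ or $M_2$. So, Proposition~\ref{prop:free} is equivalent to the following.

\begin{proposition} \label{prop:free-restated}
If $M_1$ or $M_2$ is lossy, then the roots of $(M_1,M_2)$ are algebraically independent functions of the parameters.
\end{proposition}

\begin{proof}
We must show that the Jacobian matrix of the roots has full row rank at some point. We use induction on the total number of elements.

The roots do not change if we exchange the two networks, or if we dualize both. They also do not change if we {\em regroup}, that is, replace $(M,\,M'+M'')$ by $(M+M',\,M'')$, or replace $(M,\,M' \pa M'')$ by $(M \pa M',\,M'')$. So, we may assume that $M_1$ is a single resistor. By merging elements, we may also assume that $M_2$ is reduced.

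Suppose that $M_2$ is a bundle. After dualizing if necessary, the roots are those of a generic function in $\Lambda_I$, where $0 \in I$. Such a set $I$ is an interval, so the roots are algebraically independent.

Otherwise, some node of $M_2$ has a component $H$ that is a composite bundle. After dualizing if necessary, $H$ is a parallel network, and the node containing it is a series network. Regrouping now turns our pair into $(M,H)$, where $M$ is a lossy series network. The zeros of $M$ are the roots of a smaller pair, so they are algebraically independent. They are simple, by Lemma~\ref{lem:poles}. Let $a$ be the exponent of $M$ at $0$. By inversion, there are only two cases to consider.

\smallskip
\noindent
{\bf Case 1:} $H$ contains $L$ and $C$. By~\eqref{eq:recursion}, there are $n^*(M)+2$ roots. We can write $Z_H=\varepsilon s/(s^2+\beta s-\omega^2)$, where $\varepsilon$ and $\omega$ are free parameters, and $\beta$ is free or zero according to whether $H$ contains $R$. Near $\varepsilon=\beta=0$, the roots are analytic functions of the parameters, and we set $\beta=0$. There is one root near each zero of $M$, and the other two are
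\[
s_{\pm} ~=~ \pm\omega-\tfrac12\,\varepsilon\,Y_M(\pm\omega)+O(\varepsilon^2)~.
\]
At $\varepsilon=0$, the roots $s_\pm$ do not depend on the parameters of $M$, so the Jacobian matrix is block triangular. One diagonal block is the Jacobian matrix of the zeros of $M$, which has full row rank. The other is the Jacobian matrix of $(s_+,s_-)$ with respect to $(\omega,\varepsilon)$. Its determinant is $-\tfrac12\,(Y_M(\omega)+Y_M(-\omega))$, which is nonzero for generic $\omega$, by Lemma~\ref{lem:lossless}.

\smallskip
\noindent
{\bf Case 2:} $H=R \pa C$. Write $Z_H=\varepsilon/(s-\omega)$. By~\eqref{eq:recursion}, there are $n^*(M)+1$ roots if $a \leq 0$, and $n^*(M)+2$ roots if $a=1$. For small $\varepsilon$, there is one root near each zero of $M$, and one root $s_1=\omega+O(\varepsilon)$. If $a=1$, then $Z_M=\alpha s+O(s^2)$ with $\alpha \neq 0$, and the last root is $s_0=\varepsilon/(\alpha\omega)+O(\varepsilon^2)$. At $\varepsilon=0$, the Jacobian matrix is again block triangular. Its diagonal blocks are the Jacobian matrix of the zeros of $M$, the entry $\partial s_1/\partial\omega=1$, and, if $a=1$, the entry $\partial s_0/\partial\varepsilon=1/(\alpha\omega)$.

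\smallskip
In both cases, the Jacobian matrix has full row rank at $\varepsilon=0$, and hence at all nearby parameter values.
\end{proof}

\end{document}
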